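\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcw}{\mathcal W}
\newcommand{\mck}{\mathcal K}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Isotropic spreading in planar periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the KPP equations in the plane, with smooth periodic diffusion matrix, drift and growth rate, whose spreading speed is the same in every direction. These are also the equations for which the spreading speed and the minimal speed of fronts agree in every direction. For any other equation, the two speeds agree in finitely many directions only.

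With a constant diffusion and an incompressible flow, we prove a rigidity theorem: the spreading set is an ellipse only if the flow and the growth rate are constant. No symmetry and no condition on the size of the coefficients is required. With a heterogeneous diffusion, rigidity fails: for each $q$-diffusion law and each speed, exactly one growth rate produces a circular invasion at that speed. A constant growth rate is compatible with a heterogeneous $q$-diffusion and a circular invasion if and only if $q>1$.

The proof uses a deformation of space and a change of unknown, followed by an analytic continuation of the Freidlin-G\"artner formula.
\end{abstract}

\section{Introduction}

This work is about the shape of the region invaded by the solutions of
\begin{equation}\label{eq:main}
\p_t u=\dv(A(x)\nabla u)-\dv(V(x)u)+f(x,u),\qquad t>0,\ x\in\R^2,
\end{equation}
where the coefficients are periodic in $x$ and $f$ is of KPP type, with growth rate $r(x)=\p_uf(x,0)$. Two particular cases will be followed throughout. The first one describes a reaction in an incompressible flow:
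\begin{equation}\label{eq:flow}
\p_tu+V(x)\cdot\nabla u=\Delta u+f(x,u),\qquad \dv V=0.
\end{equation}
The second one, which corresponds to $A=D\,\Id$ and $V=-q\nabla D$, is the $q$-diffusion model
\begin{equation}\label{eq:q}
\p_tu=\dv\big(D(x)^{1-q}\nabla(D(x)^qu)\big)+f(x,u).
\end{equation}
It contains the Fickian ($q=0$), Stratonovich ($q=1/2$) and Fokker-Planck ($q=1$) laws.

Since the work of G\"artner and Freidlin \cite{GF}, it has been known that a localized population occupies, at large time $t$, approximately a set $t\mcw$, where $\mcw$ is convex; see also \cite{BHNadin,BHN,Wei}. The radius $w^*(e)$ of $\mcw$ in the direction $e$ is the spreading speed. Its support function $c^*(e)\geq w^*(e)$ is the minimal speed of fronts. In a homogeneous isotropic medium, $\mcw$ is a disc and the two speeds coincide. The converse has been approached from two sides.

First, Berestycki, Hamel and Nadirashvili \cite{BHN} raised the question of the equality of $w^*$ and $c^*$. For the homogeneous equation outside periodic obstacles, Ducasse \cite{Duc} constructed domains in which the two speeds differ, and observed that equality in all directions forces them to be constant. Such examples rely on a strong contrast between two directions. They give no information on an arbitrary medium.

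Second, Jing, Tran and Yu \cite{JTY} asked whether a nontrivial incompressible flow can have an isotropic burning velocity. They worked with the Hamilton-Jacobi model of Majda and Souganidis \cite{MS}, which arises from \eqref{eq:flow} when the flow varies slowly in space. In dimension two, they excluded isotropy for weak and for very strong flows, by finding flat pieces in the level curves of the burning velocity. The model for these results is Bangert's rigidity theorem for the stable norm of a two-dimensional torus \cite{Ban}. For Equation~\eqref{eq:flow} itself, the level curves are analytic, so flat pieces cannot be used.

\paragraph{Question addressed in this work.}
For which periodic media is the spreading isotropic? To our knowledge, the answer was not known even for $\p_tu=\Delta u+u(r(x)-u)$. We answer this question in the plane for the general equation \eqref{eq:main}.

Our starting point is an idea of Boutillon, Kim and Roques \cite{BKR}. To compare the $q$-diffusions on the line, they make the diffusion homogeneous by a deformation of space \cite[Proposition 3.7]{BKR}, and they convert a gradient drift into a growth term by a change of unknown \cite[Proposition 3.3]{BKR}. We perform these two operations in the plane, where the deformation is provided by isothermal coordinates. Both the answer and its proof are expressed in the resulting normal form. Isothermal coordinates were used earlier for periodic operators in connection with the absolute continuity of the spectrum \cite{KL}.

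We also borrow from the theory of two-dimensional periodic Schr\"odinger operators the principle that the complex dispersion relation looks like the free one at infinity \cite{FKT,KT,Kri}. Kn\"orrer and Trubowitz \cite{KT} deduced from it that a potential whose dispersion relation has an entire branch is constant. Our information is much weaker. We only know that the dispersion relation touches a cone along some curve, on which the eigenvalue is unknown and may vary. The asymptotic results that we need are proved below.

\paragraph{Layout.}
Section~\ref{s:standard} fixes the setting. Section~\ref{s:results} contains the theorems and the propositions on which they rest. Section~\ref{s:discussion} comments on their meaning and their limits. All proofs are gathered in Section~\ref{s:proofs}.

\section{Main assumptions and standard properties}\label{s:standard}

\subsection{Assumptions}

The functions $A$, $V$, $D$ and $f$ are smooth and $\Z^2$-periodic in $x$. The matrix $A(x)$ is symmetric and positive definite, and $D>0$. We assume that $f(x,0)=0$ and that $f(x,u)/u$ is decreasing in $u>0$ and tends to $-\infty$ as $u\to+\infty$, uniformly in $x$. The linearization of \eqref{eq:main} at $0$ is
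\[
\mcl u:=\dv(A\nabla u)-\dv(Vu)+ru .
\]
We write $\av{F}$ for the mean of a periodic function and $\|F\|:=\av{|F|^2}^{1/2}$. The dot product is extended to $\C^2$ as a \emph{bilinear} form.

\subsection{Standard spreading properties}

For $p\in\R^2$, there is a unique real number $k(p)$ such that
\[
\mcl(e^{p\cdot x}\psi)=k(p)\,e^{p\cdot x}\psi
\]
has a positive periodic solution $\psi$. This principal eigenvalue is simple. It depends analytically on $p$, as does the normalized eigenfunction, and $k$ is convex and superlinear; see e.g.\ \cite{Pin}. We always assume that
\begin{equation}\label{eq:invasion}
\min_{\R^2}k>0,
\end{equation}
which means that the population invades in all directions. Set
\[
C(p):=\inf_{\lambda>0}\frac{k(\lambda p)}{\lambda},\qquad
\mcw:=\{v\in\R^2\ /\ -v\cdot p\leq k(p)\text{ for all }p\in\R^2\}.
\]
If the initial condition is continuous, nonnegative, nonzero and compactly supported, then $u(t,tv)$ stays away from $0$ as $t\to+\infty$ when $v$ is interior to $\mcw$, and tends to $0$ when $v\notin\mcw$ \cite{BHNadin,GF,Wei}. For a unit vector $e$, the two speeds are
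\[
c^*(e):=C(-e),\qquad w^*(e):=\max\{w>0\ /\ we\in\mcw\}.
\]
We say that the spreading is \emph{isotropic} if $\mcw$ is a disc centered at the origin.

The function $C$ is convex and positively homogeneous, and it is the support function of $-\mcw$. Hence $\mcw$ is a (filled) ellipse with center $-2a$ if and only if
\begin{equation}\label{eq:ellipse}
C(p)=2a\cdot p+\sqrt{p\cdot Mp}
\end{equation}
for a symmetric positive definite matrix $M$. Last, $k\geq C$, and the infimum defining $C(p)$ is reached when $p\neq0$. Thus every ray from the origin contains a point $p\neq0$ such that $k(p)=C(p)$. We call it a \emph{contact point}.

\section{Results}\label{s:results}

We begin with the normal form and the general classification. We then apply the classification to Equations~\eqref{eq:flow} and~\eqref{eq:q}.

\subsection{Classification of the isotropic media}

On the line, the deformation of \cite{BKR} removes all heterogeneity from the second-order term. In the plane, a scalar weight $\rho$ remains, as well as the divergence-free part $b$ of the drift. When $\dv b=0$, we have $(\nabla+b)^2=\Delta+2b\cdot\nabla+|b|^2$.

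\begin{proposition}\label{p:normal}
There exist a smooth diffeomorphism $h$ of $\R^2$, an invertible matrix $H$ such that $h(x)-Hx$ is $\Z^2$-periodic, and smooth real $H\Z^2$-periodic functions $G>0$, $\rho>0$, $Q$ and $b=(b_1,b_2)$, with $\av{\rho}=1$ and $\dv b=0$, such that, in the variable $y=h(x)$,
\begin{equation}\label{eq:normal}
G^{-1}\mcl(Gv)=\widehat\mcl v:=\frac1\rho\big[(\nabla+b)^2v+Qv\big].
\end{equation}
The quantities associated with $\widehat\mcl$ satisfy $\widehat k(p)=k(H^Tp)$ and $\widehat\mcw=H\mcw$.
\end{proposition}

We fix such a normal form. Here is our main result.

\begin{theorem}\label{t:main}
\begin{enumerate}[label=$(\roman*)$]
\item The set $\mcw$ is an ellipse centered at the origin if and only if
\begin{equation}\label{eq:balance}
b\equiv0\qquad\text{and}\qquad Q\equiv r_0(2\rho-1)\quad\text{for some constant }r_0>0.
\end{equation}
In that case, $\mcw=\{v\ /\ |Hv|\leq2\sqrt{r_0}\}$.
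\item Assume that $\rho\equiv1$. Then $\mcw$ is an ellipse, with any center, if and only if $b$ and $Q$ are constant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:speeds}
If \eqref{eq:balance} holds and $H^TH$ is a multiple of the identity, then the spreading is isotropic and $w^*\equiv c^*$. In all other cases, the spreading is not isotropic, and $w^*(e)<c^*(e)$ for all but finitely many directions $e$.
\end{corollary}

The theorem comes from two different expressions of $\av{Q}$. The first one is read on real values of $p$, through the classical division by the principal eigenfunction.

\begin{proposition}\label{p:real}
Let $p\in\R^2$ and let $e^{\varphi}$ be a periodic principal eigenfunction associated with $\widehat k(p)$. With $m:=\av{b}$, we have
\begin{equation}\label{eq:real}
\widehat k(p)=|p+m|^2+\av{Q}+\|b-m\|^2+\|\nabla\varphi\|^2 .
\end{equation}
\end{proposition}

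The second one is read on large complex values of $p$. It is the core of this work.

\begin{proposition}\label{p:complex}
Assume that $\widehat C$ has the form \eqref{eq:ellipse}, and that $a=0$ or $\rho\equiv1$. Then $M=c^2\,\Id$ for some $c>0$, and
\begin{equation}\label{eq:complex}
\av{Q}=\frac{c^2}{4}-|m|^2+|a-m|^2.
\end{equation}
\end{proposition}

Let us outline its proof. The graph of $\widehat k$ is tangent to a quadratic cone at the contact points. This tangency persists along an unbounded complex analytic set. We find a sequence going to infinity in this set along which the eigenfunctions are close to a combination of two explicit waves. The curvature of the cone lets us choose the sequence so that only one wave is present. The eigenvalue equation and the tangency condition can then be computed in the limit, and they give \eqref{eq:complex}. The two norms in \eqref{eq:real} have no counterpart in \eqref{eq:complex}, and this will force them to vanish.

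\subsection{Constant diffusion}

\begin{theorem}\label{t:flow}
For Equation~\eqref{eq:flow}, the set $\mcw$ is an ellipse if and only if $V$ and $r$ are constant. The spreading is isotropic if and only if $V\equiv0$ and $r$ is constant.
\end{theorem}

In particular, a nonzero incompressible flow always makes the KPP speed depend on the direction, whatever its amplitude and its symmetries. This settles in the plane the counterpart, for the reaction-diffusion equation, of the question of \cite{JTY}. Moreover, the anisotropy created by a flow cannot be compensated by any choice of $r$.

\subsection{Heterogeneous \texorpdfstring{$q$}{q}-diffusion}

The anisotropy created by a heterogeneous diffusion can be compensated, in exactly one way for each speed. We let $D_H:=\av{1/D}^{-1}$.

\begin{theorem}\label{t:q}
Consider Equation~\eqref{eq:q}, with $q\in\R$.
\begin{enumerate}[label=$(\roman*)$]
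\item The set $\mcw$ is an ellipse if and only if, for some constant $r_0>0$,
\begin{equation}\label{eq:rq}
r=r_0\Big(2-\frac{D}{D_H}\Big)+D^{\frac{1+q}2}\,\Delta\big(D^{\frac{1-q}2}\big).
\end{equation}
Every such $r$ satisfies \eqref{eq:invasion}, and the spreading is then isotropic with speed $2\sqrt{r_0D_H}$.
\item There exist a nonconstant $D$ and a constant $r>0$ for which the spreading is isotropic if and only if $q>1$.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{s:discussion}

\paragraph{General conclusions.}
The shape $\mcw$ is described by one function of an angle, whereas the medium is described by several functions of two variables. One could therefore expect circular invasions to be easy to produce. Our results show that they are not: in Equation~\eqref{eq:flow}, a circular shape determines all the coefficients of the linearized problem. Symmetry does not help. A medium invariant under a quarter turn has an isotropic effective diffusivity, but in the setting of Theorem~\ref{t:flow} it spreads isotropically only if $V\equiv 0$ and $r$ is constant.

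\paragraph{The role of the diffusion law.}
For the Fokker-Planck law, \eqref{eq:rq} reads $r=r_0(2-D/D_H)$, so that individuals move fast where growth is poor. The coefficient $D$ is arbitrary. For instance, a landscape made of parallel stripes can be invaded along exact circles. If the growth rate is known to be constant, a circular invasion implies that the diffusion is homogeneous for all the laws with $q\leq1$, and the Fokker-Planck law is the threshold.

\paragraph{Relation with the slowest media.}
When $b\equiv0$ and $\av Q>0$, Proposition~\ref{p:real} shows that $\widehat\mcw$ contains the disc of radius $2\sqrt{\av Q}$. The media \eqref{eq:balance} are those which realize this lower bound. A similar balance between growth and diffusion appears in dimension one in \cite{EHR}, and Ito \cite{Ito} showed that it is the equality case of a lower bound of Nadin \cite{Nad}. The sufficiency of \eqref{eq:balance} is elementary and in the spirit of these works. The main point of Theorem~\ref{t:main} is the necessity: $\widehat\mcw$ cannot be a larger centered disc.

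\paragraph{Extensions.}
Our proof of necessity is specific to the plane. In higher dimension, isothermal coordinates are not available, and an unbounded number of Fourier modes may be resonant, instead of two in Lemma~\ref{l:null}. We do not treat domains with obstacles, nor the Hamilton-Jacobi model of \cite{JTY}. We also leave open the description of the off-center ellipses when $\rho$ is not constant. Such ellipses do occur: it suffices to add a small constant drift along the stripes in the example above.

\section{Proofs and technical lemmas}\label{s:proofs}

\subsection{Deformation of space and proof of Propositions~\ref{p:normal} and~\ref{p:real}}

\begin{proof}[Proof of Proposition~\ref{p:normal}]
By the uniformization theorem (see e.g.\ \cite{Jos}), a smooth Riemannian two-dimensional torus is conformally diffeomorphic to a flat torus. We apply this to $\R^2/\Z^2$ with the metric $A^{-1}$, and we lift the diffeomorphism to a map $h:\R^2\to\R^2$. Then $h(x+n)=h(x)+Hn$ for $n\in\Z^2$, with $H$ invertible. Conformality means that the Jacobian matrix $J$ of $h$ satisfies $JAJ^T=(\rho\circ h)^{-1}\Id$ for a positive periodic function $\rho$. After multiplying $h$ by a constant, we have $\av\rho=1$.

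In the variable $y=h(x)$, the operator becomes $\rho^{-1}(\Delta+2b_0\cdot\nabla+c_0)$, with periodic coefficients. Let $\chi$ be a periodic solution of $\Delta\chi=\dv b_0$. Then \eqref{eq:normal} holds with
\[
G:=e^{-\chi},\qquad b:=b_0-\nabla\chi,\qquad Q:=c_0-|b_0|^2-\dv b_0 .
\]
Finally, $p\cdot h(x)-H^Tp\cdot x$ is periodic. The uniqueness of the principal eigenvalue gives $\widehat k(p)=k(H^Tp)$, whence $\widehat\mcw=H\mcw$.
\end{proof}

Until the end of Section~\ref{ss:complex}, we work in the variable $y$ and omit the hats. Functions are defined on the torus $\R^2/H\Z^2$, and $\Lambda$ is the lattice of the $\nu\in\R^2$ such that $e^{i\nu\cdot y}$ is periodic. For $(p,k)\in\C^2\times\C$, we set
\[
T(p,k):=(\nabla+p+b)^2+Q-k\rho .
\]
This is a holomorphic family of Fredholm operators of index $0$ from $W^{2,2}$ to $L^2$. Its transpose for the bilinear pairing $\av{uv}$ is $T^t(p,k)=(\nabla-p-b)^2+Q-k\rho$.

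\begin{proof}[Proof of Proposition~\ref{p:real}]
The eigenvalue equation $T(p,k(p))e^\varphi=0$ reads
\begin{equation}\label{eq:log}
\Delta\varphi+|\nabla\varphi+p+b|^2+Q=k(p)\rho .
\end{equation}
We take the mean, using $\av\rho=1$ and $\av{\nabla\varphi\cdot(p+b)}=0$.
\end{proof}

\subsection{Analytic continuation of the contact points}\label{ss:cont}

For $v\in\C^2$, we write $v_\pm:=v_1\pm iv_2$, so that $2v\cdot v'=v_+v'_-+v_-v'_+$. In this subsection, we assume \eqref{eq:ellipse}. We introduce the complex cone
\[
\mck:=\{(p,k)\in\C^3\ /\ s^2=p\cdot Mp\},\qquad\text{where } s:=k-2a\cdot p .
\]
A point $(p,k)\in\mck\setminus\{0\}$ is called \emph{degenerate} if $\dim\ker T(p,k)\geq2$, or if $\dim\ker T(p,k)=1$ and the derivative of $T$ in every direction tangent to $\mck$ maps this kernel into the range of $T(p,k)$. A sequence $(p_n,k_n)$ in $\C^3$ is called \emph{admissible} if
\[
R_n:=|\re p_n|\to+\infty\qquad\text{and}\qquad|p_n|+|k_n|=O(R_n).
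\]

We use the following classical facts \cite{Chi}. An analytic subset of $\C^2$ which is not discrete has an irreducible component of positive dimension. Such a component is closed, connected and unbounded. If the real part of a holomorphic function reaches its maximum on this component, then the function is constant on it.

\begin{lemma}\label{l:curve}
There is a connected unbounded set $\Gamma\subset\mck$ whose nonzero points are all degenerate, and which contains an admissible sequence.
\end{lemma}

\begin{proof}
Define $\pi:\C^2\to\mck$, $z\mapsto(p,k)$, by
\[
(M^{1/2}p)_+=z_1^2,\qquad (M^{1/2}p)_-=z_2^2,\qquad k-2a\cdot p=z_1z_2 .
\]
This map is onto, and its differential has rank $2$ when $z\neq0$. Moreover, $|p|$ is comparable to $|z|^2$ and $|k|=O(|p|)$. Let $S:=T\circ\pi$. Let $Z$ be the set of the $z\in\C^2$ such that $\dim\ker S(z)\geq2$, or such that $\dim\ker S(z)=1$ and both partial derivatives of $S$ map $\ker S(z)$ into the range of $S(z)$. For $z\neq0$, we have $z\in Z$ if and only if $\pi(z)$ is degenerate.

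\smallskip\noindent\emph{Step 1. The set $Z$ is analytic.}
The conditions defining $Z$ are unchanged when $S$ is multiplied, on either side, by an invertible holomorphic family. Near a point $z^0$, we write $S$ in blocks, by splitting off the kernel of $S(z^0)$ and a complement of its range. The infinite-dimensional block is invertible near $z^0$. Block elimination thus reduces $S$ to $\mathrm{diag}(E(z),\Id)$, where $E$ is a holomorphic square matrix. We have
\[
d(\det E)=\mathrm{tr}(\mathrm{adj}(E)\,dE).
\]
The adjugate vanishes if $\dim\ker E\geq2$. If $\dim\ker E=1$, it is the product of a nonzero right null vector and a nonzero left null vector. Therefore, near $z^0$, the set $Z$ is given by the equations $\det E=0$ and $d(\det E)=0$.

\smallskip\noindent\emph{Step 2. The set $Z$ is not discrete.}
Let $p$ be a contact point. Then $(p,k(p))\in\mck$, and $\nabla k(p)=\nabla C(p)$ because $k-C$ has a minimum at $p$. Hence the tangent plane to $\mck$ is the complex span of the vectors $(e,\nabla k(p)\cdot e)$, $e\in\R^2$. The kernel of $T(p,k(p))$ is spanned by the principal eigenfunction $\psi_p$. Differentiating $T(p,k(p))\psi_p=0$ with respect to $p$ shows that $(p,k(p))$ is degenerate. There is a contact point on every ray, so $Z$ is uncountable.

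\smallskip\noindent\emph{Step 3. Conclusion.}
Let $Z_0$ be an irreducible component of $Z$ of positive dimension. The set $\Gamma:=\pi(Z_0)$ is connected and unbounded. If $\re(p\cdot p)$ tended to $-\infty$ as $|z|\to\infty$ in $Z_0$, it would reach its maximum on $Z_0$, and would thus be constant, which is absurd. Hence there is a sequence in $\Gamma$ such that $|p_n|\to\infty$ and such that
$\re(p_n\cdot p_n)=|\re p_n|^2-|\im p_n|^2$
is bounded from below. This sequence is admissible.
\end{proof}

\subsection{Eigenfunctions along an admissible sequence}\label{ss:null}

Let $(p,k)=(p_n,k_n)$ be an admissible sequence. We drop the index $n$, and all limits are taken as $n\to\infty$. Set
\[
B:=b-m,\qquad \p_\pm:=\p_1\pm i\p_2,\qquad P_\pm:=\p_\pm+(p+b)_\pm,\qquad X_\pm:=2(\re p+m)_\pm .
\]
With $\curl b=\p_1b_2-\p_2b_1$, we have the two factorizations
\begin{equation}\label{eq:factor}
T=P_\pm P_\mp+Q\pm i\curl b-k\rho .
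\end{equation}
Note that $|X_\pm|=2R+O(1)$ and that, for every $\nu\in\R^2$,
\begin{equation}\label{eq:X}
(p+m+i\nu)_\pm+\overline{(p+m+i\nu)_\mp}=X_\pm .
\end{equation}

\paragraph{The two resonant frequencies.}
Given two sequences $\nu^+,\nu^-$ in $\Lambda$, we define
\[
\xi^\pm:=(p+m+i\nu^\pm)_\pm,\qquad \eta^\pm:=(p+m+i\nu^\pm)_\mp,\qquad \tau^\pm:=k/\xi^\pm .
\]
We say that the sequence, together with $\nu^\pm$, is \emph{prepared} if $\eta^\pm$, $\tau^\pm$ and $R/\xi^\pm$ converge and if
\begin{equation}\label{eq:prepared}
\lim(\eta^\pm-\tau^\pm)+i\nu_\mp\neq0\qquad\text{for all }\nu\in\Lambda\setminus\{0\}.
\end{equation}
By \eqref{eq:X}, we then have $\xi^\pm=X_\pm+O(1)$, and therefore $|\nu^+-\nu^-|=|\xi^+-\eta^-|\to\infty$.

Every admissible sequence has a prepared subsequence. Indeed, let $\nu^\pm$ minimize $|(p+m+i\nu)_\mp-k/X_\pm|$ over $\nu\in\Lambda$. Then $\eta^\pm$ is bounded, so $\xi^\pm=X_\pm+O(1)$ and $\tau^\pm-k/X_\pm\to0$. We extract a subsequence along which the three quantities converge. By minimality, $d:=\lim(\eta^\pm-\tau^\pm)$ satisfies $|d|\leq|d+i\nu_\mp|$ for all $\nu\in\Lambda$, which implies \eqref{eq:prepared}.

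\paragraph{The two waves.}
Consider a prepared sequence. As in the usual construction of complex geometrical optics solutions, we let $g^\pm$ be the periodic solution with zero mean of
\[
\p_\mp g^\pm=\tau^\pm(\rho-1)-B_\mp,
\qquad\text{and we set}\qquad
\psi^\pm:=\exp(i\nu^\pm\cdot y+g^\pm).
\]
The equation is solved by Fourier series, since its right-hand side has zero mean. The function $g^\pm$ is smooth and affine in $\tau^\pm$, so it converges with all its derivatives. Omitting the superscript $\pm$ on $\psi,g,\xi,\eta,\tau$, we have
\begin{equation}\label{eq:P}
P_\mp\psi=(\eta-\tau+\tau\rho)\psi,\qquad P_\pm\psi=(\xi+B_\pm+\p_\pm g)\psi .
\end{equation}
The transposes $P^t_\mp$ and $P^t_\pm$ multiply $1/\psi$ by the same two functions. Using \eqref{eq:factor} and $\xi\tau=k$, we obtain
\begin{equation}\label{eq:quasi}
T^t(1/\psi)=(\xi\eta-k+F^\pm)/\psi,
\end{equation}
where
\[
F^\pm:=(B_\pm+\p_\pm g)(\eta-\tau+\tau\rho)-\tau\p_\pm\rho+Q\mp i\curl b .
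\]
The function $F^\pm$ converges uniformly, and its limit only depends on those of $\eta^\pm$ and $\tau^\pm$. We set
\begin{equation}\label{eq:sigma}
\sigma^\pm:=\xi\eta-k+\av{F^\pm}
=\xi\eta-k+\av Q+\tau\av{(\rho-1)(B_\pm+\p_\pm g)}.
\end{equation}

\begin{lemma}\label{l:null}
Consider a prepared sequence, and functions $u=u_n$ such that $Tu=0$ and $\|u\|=1$. Then $\|P_\pm u\|=O(R)$. Moreover, there are constants $(\mu^+,\mu^-)\neq(0,0)$ such that, along a subsequence,
\[
\|u-\mu^+\psi^+-\mu^-\psi^-\|\to0,\qquad\text{and}\qquad\sigma^\pm\to0\ \text{ if }\mu^\pm\neq0 .
\]
The same holds with $T^t$, $P^t_\pm$ and $1/\psi^\pm$ in place of $T$, $P_\pm$ and $\psi^\pm$.
\end{lemma}

\begin{proof}
\emph{Step 1. Localization in frequency.}
We multiply $Tu=0$ by $\bar u$, integrate and take the real part. Since $\dv b=0$, this gives
\[
\|(\nabla+i\im p)u\|^2=\av{\big(|\re p+b|^2+Q-\rho\re k\big)|u|^2}=O(R^2).
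\]
Hence $\|(\nabla+p+m)u\|$ and $\|P_\pm u\|$ are $O(R)$. From
\[
T=(\nabla+p+m)^2+2B\cdot(\nabla+p+m)+|B|^2+Q-k\rho,
\]
we deduce that $\|(\nabla+p+m)^2u\|=O(R)$.

On $e^{i\nu\cdot y}$, the operator $(\nabla+p+m)^2$ acts as the multiplication by the product of
\[
(p+m+i\nu)_+=\eta^-+i(\nu-\nu^-)_+\qquad\text{and}\qquad(p+m+i\nu)_-=\eta^++i(\nu-\nu^+)_- .
\]
By \eqref{eq:X}, one of these factors has modulus at least $|X_+|/2$. Both have modulus at least $\min_\pm|\nu-\nu^\pm|-O(1)$. The Fourier coefficients of $u$ thus satisfy
\[
\sum_{\nu\in\Lambda}\min_\pm|\nu-\nu^\pm|^2\,|\hat u(\nu)|^2=O(1).
\]
We assign each frequency to the nearest of $\nu^+$ and $\nu^-$. This gives
\[
u=e^{i\nu^+\cdot y}v^++e^{i\nu^-\cdot y}v^-,\qquad\|v^+\|^2+\|v^-\|^2=1,
\]
with $v^\pm$ bounded in $W^{1,2}$. Along a subsequence, $v^\pm\to v^\pm_\infty$ in $L^2$, and the two limits are not both zero.

\smallskip\noindent\emph{Step 2. Identification of the limits.}
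Since $|\nu^+-\nu^-|\to\infty$, the functions $e^{-i\nu^+\cdot y}u$ converge weakly to $v^+_\infty$. By \eqref{eq:factor}, they are annihilated by
\[
(\p_++\xi^++B_+)(\p_-+\eta^++B_-)+Q+i\curl b-k\rho .
\]
We divide by $\xi^+$ and pass to the limit in the sense of distributions. Denoting limits by the index $\infty$, we get $(\p_-+\eta^+_\infty+B_--\tau^+_\infty\rho)v^+_\infty=0$, that is,
\[
(\p_-+\eta^+_\infty-\tau^+_\infty)\big(e^{-g^+_\infty}v^+_\infty\big)=0 .
\]
By \eqref{eq:prepared}, all the Fourier coefficients of $e^{-g^+_\infty}v^+_\infty$ at nonzero frequencies vanish. Hence $v^+_\infty=\mu^+e^{g^+_\infty}$ for a constant $\mu^+$. Likewise, $v^-_\infty=\mu^-e^{g^-_\infty}$. This proves the expansion of $u$.

\smallskip\noindent\emph{Step 3. The condition on $\sigma^\pm$.}
The functions $u/\psi^\pm$ converge weakly to $\mu^\pm$. Pairing \eqref{eq:quasi} with $u$ gives
\[
0=(\xi^\pm\eta^\pm-k)(\mu^\pm+o(1))+\mu^\pm\av{F^\pm}+o(1).
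\]
If $\mu^\pm\neq0$, this shows first that $\xi^\pm\eta^\pm-k$ is bounded, and then that $\sigma^\pm\to0$.

Finally, changing $(p,b,\nu^\pm)$ into $(-p,-b,-\nu^\pm)$ turns $T$ into $T^t$. It reverses the signs of $\xi^\pm$, $\eta^\pm$, $\tau^\pm$ and $g^\pm$, and it leaves $\sigma^\pm$ unchanged. This gives the last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{p:complex}}\label{ss:complex}

We assume \eqref{eq:ellipse}, and we let $\Gamma$ be given by Lemma~\ref{l:curve}. We first get rid of one of the two waves.

\begin{lemma}\label{l:single}
There is a prepared sequence in $\Gamma$ along which $|\sigma^+|$ or $|\sigma^-|$ is bounded from below by a positive constant.
\end{lemma}

\begin{proof}
Assume the contrary. Then $\sigma^+\to0$ and $\sigma^-\to0$ along every prepared sequence in $\Gamma$. Fix such a sequence $(p,k)$. As $\Gamma$ is connected and unbounded, for $j=1,2$ we can choose points $(p+\delta p^j,k+\delta k^j)\in\Gamma$ with
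\begin{equation}\label{eq:dist}
R\,|\delta p^j|+|\delta k^j|=j .
\end{equation}
Up to extraction, $\delta k^j\to\kappa_j$. The two new sequences are prepared with the same $\nu^\pm$, and with the same limits of $\eta^\pm$ and $\tau^\pm$, hence of $F^\pm$. Subtracting the values of $\sigma^\pm$ for the old and the new sequence, and using that $\eta^\pm$ is bounded and $\delta p^j\to0$, we find
\[
\xi^\pm(\delta p^j)_\mp-\delta k^j\to0 .
\]
Thus $R\,\delta p^j\to\kappa_j\theta$, where $\theta\in\C^2$ is defined by $\theta_\mp:=\lim R/\xi^\pm$. By \eqref{eq:dist},
\begin{equation}\label{eq:kappa}
|\kappa_j|\,(1+|\theta|)=j .
\end{equation}
The increment $\delta s^j$ of $s=k-2a\cdot p$ also tends to $\kappa_j\neq0$. Subtracting the equations of $\mck$ at the two points, and recalling that $p/R$ is bounded, we obtain
\[
(2s+\delta s^j)\,\delta s^j=2Mp\cdot\delta p^j+\delta p^j\cdot M\delta p^j=2\kappa_j\frac{Mp\cdot\theta}{R}+o(1).
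\]
We divide by $\delta s^j$ and get $2Mp\cdot\theta/R-2s\to\kappa_j$. The left-hand side does not depend on $j$, so $\kappa_1=\kappa_2$. This contradicts \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:complex}]
We take the sequence of Lemma~\ref{l:single}, and we extract subsequences when needed. We assume that $|\sigma^-|$ is bounded from below; the other case is obtained by exchanging the signs $+$ and $-$. We write $\psi,\xi,\eta,\tau,\nu$ for $\psi^+,\xi^+,\eta^+,\tau^+,\nu^+$.

\paragraph{Step 1. The tangency condition.}
Since $(p,k)$ is degenerate, the kernels of $T$ and $T^t$ are not trivial. In Lemma~\ref{l:null}, we necessarily have $\mu^-=0$. Hence $\mu^+\neq0$ and
\begin{equation}\label{eq:sigma0}
\sigma^+\to0 .
\end{equation}
Two orthonormal null vectors of $T$ cannot both be asymptotic to multiples of $\psi$, so $\dim\ker T=1$ for large $n$. After normalization, we obtain functions $u$ and $u^*$ with
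\[
Tu=0,\qquad T^tu^*=0,\qquad\|u-\psi\|\to0,\qquad\|u^*-1/\psi\|\to0 .
\]
By \eqref{eq:factor} and the definition of a degenerate point, the linear form
\begin{equation}\label{eq:form1}
(\delta p,\delta k)\mapsto\av{u^*P_-u}(\delta p)_++\av{u^*P_+u}(\delta p)_--\av{\rho u^*u}\delta k
\end{equation}
vanishes on the tangent plane to $\mck$ at $(p,k)$.

Let us compute its coefficients. We have $\av{\rho u^*u}\to\av\rho=1$. Since $\|P_\pm u\|=O(R)$, replacing $u^*$ with $1/\psi$ in $\av{u^*P_\pm u}$ produces an error $o(R)$. We then transpose $P_\pm$ and use \eqref{eq:P}, which gives
\[
\av{u^*P_+u}=\xi+o(R),\qquad\av{u^*P_-u}=o(R).
\]
Let $\omega:=(1,-i)$, so that $(\delta p)_-=\omega\cdot\delta p$. Up to a nonzero factor, the form \eqref{eq:form1} is
\[
\xi\,(\omega+o(1))\cdot\delta p-\delta k .
\]
On the other hand, the tangent plane is the kernel of the nonzero form $(Mp+2sa)\cdot\delta p-s\,\delta k$. The two forms are therefore proportional. Hence $s\neq0$ and, as $|\xi|\to\infty$,
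\begin{equation}\label{eq:normalvec}
Mp=s\,\xi\,(\omega+o(1)).
\end{equation}

\paragraph{Step 2. The ellipse is a disc.}
The equation of $\mck$ can be written $s^2=Mp\cdot M^{-1}Mp$. With \eqref{eq:normalvec}, it gives $\xi^{-2}=\omega\cdot M^{-1}\omega+o(1)$. Thus $\omega\cdot M^{-1}\omega=0$. Since $M^{-1}$ is real and symmetric, its diagonal entries are equal and its off-diagonal entries vanish. Therefore $M=c^2\,\Id$ with $c>0$.

\paragraph{Step 3. The value of $\av Q$.}
Both $|p|$ and $|\xi|$ are comparable to $R$. By \eqref{eq:normalvec}, $|s|$ is thus bounded from above and from below by positive constants. As $\omega_+=2$, we also have
\begin{equation}\label{eq:pplus}
c^2p_+=s\,\xi\,(2+o(1)),
\end{equation}
so $|p_+|\to\infty$. The equation of $\mck$ is now $c^2p_+p_-=s^2$, whence $p_-\to0$. Since $\eta=p_-+(m+i\nu)_-$ is bounded, $\nu$ is bounded, and we may assume that it is constant. Hence
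\[
\xi=p_++\xi_0,\qquad\eta=p_-+\eta_0,
\]
where the constants $\xi_0:=(m+i\nu)_+$ and $\eta_0:=(m+i\nu)_-$ satisfy $\xi_0+\overline{\eta_0}=2m_+$. Now \eqref{eq:pplus} yields $s\to c^2/2$, and then $p_+p_-\to c^2/4$. As $k=s+a_-p_++a_+p_-$, we get $\tau\to a_-$ and
\[
\xi\eta-k=(\eta_0-a_-)\,p_++\xi_0\eta_0-\frac{c^2}4+o(1).
\]
The last term in \eqref{eq:sigma} tends to $0$, because $a=0$ or $\rho\equiv1$. Thus \eqref{eq:sigma0} means that $\xi\eta-k\to-\av Q$. This forces $\eta_0=a_-$, hence $\xi_0=2m_+-a_+$, and
\[
\av Q=\frac{c^2}4-(2m_+-a_+)\,a_- .
\]
The real part of $(2m_+-a_+)a_-$ is $2m\cdot a-|a|^2=|m|^2-|a-m|^2$. This proves \eqref{eq:complex}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:speeds}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\widehat\mcw=H\mcw$, we may work with $\widehat\mcl$.

\smallskip\noindent\emph{Necessity.}
Assume that $\widehat\mcw$ is an ellipse with center $-2a$, and that $a=0$ or $\rho\equiv1$. By Proposition~\ref{p:complex}, $\widehat C(p)=2a\cdot p+c|p|$. Let $p$ be a contact point orthogonal to $a-m$. We insert $\widehat k(p)=2a\cdot p+c|p|$ and \eqref{eq:complex} into \eqref{eq:real}, and we find
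\[
\Big(|p|-\frac c2\Big)^2+|a-m|^2+\|b-m\|^2+\|\nabla\varphi\|^2=0 .
\]
Therefore $|p|=c/2$, $b\equiv a$ and $\varphi$ is constant. Equation~\eqref{eq:log} becomes
\[
Q=\widehat k(p)\,\rho-|p+a|^2 .
\]
If $a=0$, then $\widehat k(p)=c^2/2$, and we obtain \eqref{eq:balance} with $r_0=c^2/4$. If $\rho\equiv1$, then $b$ and $Q$ are constant.

\smallskip\noindent\emph{Sufficiency.}
Assume \eqref{eq:balance}. Then $\av Q=r_0$, and \eqref{eq:real} gives
\[
\widehat k(p)\geq|p|^2+r_0\geq2\sqrt{r_0}\,|p| .
\]
In particular, \eqref{eq:invasion} holds automatically. When $|p|^2=r_0$, the function $\varphi=0$ solves \eqref{eq:log} with $\widehat k(p)=2r_0$, so both inequalities are equalities. Hence $\widehat C(p)=2\sqrt{r_0}|p|$. This completes the proof of $(i)$.

If $\rho\equiv1$ and $b$, $Q$ are constant, then $\widehat k(p)=|p+b|^2+Q$ and $\widehat C(p)=2b\cdot p+2\sqrt{|b|^2+Q}\,|p|$. This completes the proof of $(ii)$.
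\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:speeds}]
The characterization of isotropy follows from Theorem~\ref{t:main}~$(i)$. Let us check that $c^*$ is analytic on the unit circle. We differentiate \eqref{eq:log} twice with respect to $p$ in a direction $e\neq0$, and we denote these derivatives by dots:
\[
\Delta\ddot\varphi+2(\nabla\varphi+p+b)\cdot\nabla\ddot\varphi+2|\nabla\dot\varphi+e|^2=\rho\,\p_e^2\widehat k .
\]
We integrate against the positive periodic null function of the adjoint of $\Delta+2(\nabla\varphi+p+b)\cdot\nabla$. Since $\nabla\dot\varphi+e\not\equiv0$, we get $\p_e^2\widehat k>0$. Thus $k$ has a positive definite Hessian. For a unit vector $e$, the minimizer $\lambda$ in the definition of $C(e)$ solves $\lambda\p_ek(\lambda e)-k(\lambda e)=0$, and the left-hand side has a positive derivative in $\lambda$. By the implicit function theorem, $C$ is analytic on $\R^2\setminus\{0\}$.

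The support function of $\mcw$ being differentiable, the only point of $\mcw$ on the line $\{v\cdot e=c^*(e)\}$ is $c^*(e)e+(c^*)'(e)e^\perp$, where the derivative is taken with respect to the angle. Hence $w^*(e)=c^*(e)$ if and only if $(c^*)'(e)=0$. If the spreading is not isotropic, the analytic function $c^*$ is not constant, so it has finitely many critical points.
\end{proof}

\subsection{Proof of Theorems~\ref{t:flow} and~\ref{t:q}}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
The operator $\mcl=\Delta-V\cdot\nabla+r$ is already in normal form, with $H=\Id$, $\rho\equiv1$, $b=-V/2$ and $Q=r-|V|^2/4$. The two statements follow from items $(ii)$ and $(i)$ of Theorem~\ref{t:main}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}, item $(i)$]
Set $U:=D^{(1-q)/2}$ and $G:=D^{-(1+q)/2}$. We have $D^qG=1/U$ and $\dv(U^2\nabla(v/U))=U\Delta v-v\Delta U$. Therefore
\[
G^{-1}\mcl(Gv)=D\Delta v+\Big(r-D\frac{\Delta U}{U}\Big)v .
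\]
With $h(x)=x/\sqrt{D_H}$, this is a normal form, in which
\[
\rho=\frac{D_H}{D},\qquad b=0,\qquad\frac Q\rho=r-D\frac{\Delta U}U
\]
(the Laplacian of $U$ is still taken in the variable $x$). Since $b=0$, we have $T^t(p,k)=T(-p,k)$. Thus the function $k$ is even and $\mcw=-\mcw$. If $\mcw$ is an ellipse, it is therefore centered at the origin. Condition \eqref{eq:balance} is exactly \eqref{eq:rq}, and the conclusion follows from Theorem~\ref{t:main}~$(i)$ and its proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}, item $(ii)$]
When $r$ is constant, \eqref{eq:rq} reads
\begin{equation}\label{eq:U}
\frac{\Delta U}U=\alpha-\frac\beta D,\qquad\text{with }\alpha:=\frac{r_0}{D_H}>0\text{ and }\beta:=2r_0-r .
\end{equation}
If $q=1$, then $U\equiv1$ and $D\equiv\beta/\alpha$. If $q<1$, then $U$ is an increasing function of $D$. Evaluating \eqref{eq:U} at a maximum point and at a minimum point of $D$, we get $\max D\leq\beta/\alpha\leq\min D$. Thus $D$ is constant whenever $q\leq1$.

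Now let $q>1$ and $\gamma:=(q+1)/(q-1)>1$. The equilibrium $Y=1$ of the conservative equation $Y''=Y-Y^\gamma$ is a center. Hence this equation has a positive nonconstant periodic solution $Y$, with period $L$, say. We set
\[
U(x):=Y(Lx_1),\qquad D:=U^{-2/(q-1)} .
\]
Then $D$ is $\Z^2$-periodic and nonconstant, and $\Delta U/U=L^2(1-1/D)$. Taking the mean gives
\[
L^2(1-1/D_H)=\|\nabla\ln U\|^2>0,
\]
so $D_H>1$. Therefore \eqref{eq:U} holds with $r_0:=L^2D_H$ and with the constant growth rate $r:=L^2(2D_H-1)>0$. By item $(i)$, the spreading is isotropic.
\end{proof}

\end{document}
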